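\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{problem}{Problem}[section]
\newtheorem{remark}{Remark}[section]

\numberwithin{equation}{section}

\newcommand{\res}{\upharpoonright}

\begin{document}

\title{A short proof of the Burton--Kechris theorems on action and representation maximality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Fix a countably infinite group $G$, and let $A(G,X,\mu)$ be the space of its measure preserving actions on a non-atomic standard probability space $(X,\mu)$, equipped with the weak topology. An action $\mathbf{a}$ on $(X,\mu)$ is \textbf{weakly contained} in an action $\mathbf{b}$ on $(Y,\nu)$, written $\mathbf{a}\preceq\mathbf{b}$, if for all Borel $A_1,\dots,A_m\subseteq X$, finite $F\subseteq G$ and $\epsilon>0$ there are Borel $B_1,\dots,B_m\subseteq Y$ with
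\[
\bigl|\mu(\mathbf{a}(g)A_i\cap A_j)-\nu(\mathbf{b}(g)B_i\cap B_j)\bigr|<\epsilon\qquad (g\in F,\ i,j\leq m).
\]
For non-atomic spaces this says that $\mathbf{a}$ is a limit of isomorphic copies of $\mathbf{b}$ \cite[Proposition 10.1]{K}. An action that weakly contains every member of $A(G,X,\mu)$ is \textbf{action-maximal}.

All representations below are unitary and act on separable Hilbert spaces. We write $\pi\leq\rho$ if $\pi$ is isomorphic to a subrepresentation of $\rho$. We write $\pi\preceq_Z\rho$ (weak containment in Zimmer's sense) if for all vectors $\xi_1,\dots,\xi_m$, finite $F\subseteq G$ and $\epsilon>0$ there are vectors $\eta_1,\dots,\eta_m$ with
\[
\bigl|\langle\pi(g)\xi_i,\xi_j\rangle-\langle\rho(g)\eta_i,\eta_j\rangle\bigr|<\epsilon\qquad (g\in F,\ i,j\leq m).
\]
This implies ordinary weak containment, $\pi\preceq\rho$. If $\pi\preceq\rho$ for every $\pi$, then $\rho$ is \textbf{representation-maximal}.

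An action $\mathbf{a}$ has a \textbf{Koopman representation} $\kappa^{\mathbf{a}}$ on $L^2$, with a subrepresentation $\kappa_0^{\mathbf{a}}$ on the space $L^2_0$ of functions of integral zero. The map $\mathbf{a}\mapsto\kappa_0^{\mathbf{a}}$ preserves weak containment, and Burton and Kechris \cite{BK} considered the converse.

\begin{problem}\label{prob}
Among free, ergodic actions, is $\kappa_0^{\mathbf{a}}\preceq\kappa_0^{\mathbf{b}}$ sufficient for $\mathbf{a}\preceq\mathbf{b}$?
\end{problem}

They showed that it is not, by way of the next two theorems. For a countable $G$-set $I$, let $\mathbf{s}_I$ be the \textbf{generalized shift} $(g\cdot x)(i)=x(g^{-1}i)$ on $2^I$ with the fair coin-tossing measure, and let $\lambda_I$ be the permutation representation on $\ell^2(I)$. Let $\mathcal{M}_G$ consist of the infinite index subgroups $H\leq G$ for which $\mathbf{s}_{G/H}$ is action-maximal and $\lambda_{G/H}$ is representation-maximal. A conjugation invariant Borel probability measure on the space of subgroups of $G$ is called an \textbf{invariant random subgroup (IRS)}. Finally, $\mathbf{F}_\infty$ is the free group on generators $g_0,g_1,\dots$.

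\begin{theorem}[Burton--Kechris]\label{thm1}
The group $G=\mathbf{F}_\infty$ has an IRS concentrated on $\mathcal{M}_G$.
\end{theorem}

\begin{theorem}[Burton--Kechris]\label{thm2}
The group $G=\mathbf{F}_\infty$ has a free, ergodic action $\mathbf{a}\in A(G,X,\mu)$ for which $\kappa_0^{\mathbf{a}}$ is representation-maximal although $\mathbf{a}$ is not action-maximal.
\end{theorem}

We read off both theorems from a single action, defined by formula (\ref{eqb}) below. Beyond the basics of ergodic theory, we use three classical facts.

\begin{enumerate}[(F1)]
\item The dyadic permutations, that is, the maps which for some $r$ permute the intervals $[i2^{-r},(i+1)2^{-r})$ by translations, are weakly dense in the group of measure preserving automorphisms of $[0,1)$. This is Halmos's weak approximation theorem \cite{H}.
\item For every representation $\pi$ of $G$ there is $\mathbf{c}\in A(G,X,\mu)$ with $\pi\leq\kappa^{\mathbf{c}}$. This is the Gaussian construction \cite[Appendix E]{K}.
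\item In the regular representation of the free group $\langle g_0,g_1\rangle$, the element $g_0+g_0^{-1}+g_1+g_1^{-1}$ has norm $2\sqrt3$. This is due to Kesten \cite{Ke}.
\end{enumerate}

In \cite{BK} the IRS is a weak-star limit of measures sampled from one Schreier graph, and frequency estimates are needed to control the limit. Maximality is then derived from the existence of maximal subgroups in each of the two senses \cite{K1}, Tucker-Drob's theorem on ergodic components \cite{T}, the density of ergodic actions and of irreducible representations, and an ultrapower argument. The second theorem also uses Bernoulli shifts over an IRS and a result of Dudko and Grigorchuk \cite{DG}. None of these is needed here. Our IRS is the distribution of a stabilizer, so no limit is taken. Moreover, each finite action that we use occurs \emph{infinitely often} in a typical orbit, and this provides exact factor maps and embeddings from which maximality follows directly.

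Several ideas are borrowed. From \cite{BK} we keep the plan of joining finite actions by generators of large index, and that of multiplying by $\mathbf{s}_G$ and restricting to a non-amenable subgroup with many fixed points. Carderi, Gaboriau and Le Ma\^itre \cite{CGL} construct their totipotent actions by spreading finite Schreier balls over sets of positive measure, and (\ref{eqb}) is an elementary construction of that kind. They note that their method, or a Baire category argument, gives an ergodic IRS of $\mathbf{F}_\infty$ with full support. Such an IRS can replace the limit construction in \cite{BK}, but not the maximality arguments. Lemma \ref{lem1} is a form of the density of finite actions of free groups (Kechris \cite{K1}, Bowen \cite{B}) and of their finite representations (Lubotzky--Shalom \cite{LS}); the passage from the former to the latter is in \cite{K1}. Lemma \ref{lem2} uses the familiar device of breaking symmetry with the largest random label. Spectral bounds on independent sets, as in Section \ref{sec3}, appear in \cite{LN} and \cite{CK}.

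\textbf{From now on} $G=\mathbf{F}_\infty$ and $G_n=\langle g_0,\dots,g_n\rangle$.

\section{Proof of Theorem \ref{thm1}}

Two lemmas are stated in Subsection \ref{sub1}, applied in Subsection \ref{sub2} and proved in Subsection \ref{sub3}.

\subsection{Statements of lemmas}\label{sub1}

Given a non-empty finite $G$-set $V$, we let $G$ act on $V\times\mathbb{N}$ and on $V\times[0,1]$ by moving only the first coordinate. The second action, with the product of the uniform and Lebesgue measures, is denoted by $\mathbf{d}_V$. Since $L^2(V\times[0,1])\cong\ell^2(V)\otimes L^2([0,1])$, we have
\begin{equation}\label{eqk}
\kappa^{\mathbf{d}_V}\cong\lambda_V\oplus\lambda_V\oplus\cdots\cong\lambda_{V\times\mathbb{N}}.
\end{equation}

\begin{lemma}\label{lem1}
There are non-empty finite $G$-sets $V_1,V_2,\dots$, with $|V_1|=1$, such that the actions $\mathbf{d}_n=\mathbf{d}_{V_n}$ have the following properties.
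\begin{enumerate}[(i)]
\item An action $\mathbf{e}\in A(G,X,\mu)$ is action-maximal provided that $\mathbf{d}_n\res G_n$ is a factor of $\mathbf{e}\res G_n$ for all $n$.
\item A representation $\rho$ of $G$ is representation-maximal provided that $\kappa^{\mathbf{d}_n}\res G_n\leq\rho\res G_n$ for all $n$. In fact $\pi\preceq_Z\rho$ for every $\pi$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem2}
For every non-empty finite $G$-set $V$, the action $\mathbf{d}_V$ is a factor of $\mathbf{s}_{V\times\mathbb{N}}$.
\end{lemma}

\subsection{Main argument}\label{sub2}

Take $V_n$ and $\mathbf{d}_n$ from Lemma \ref{lem1}. Let $(Y,\nu)$ be the disjoint union of the spaces $Y_n=V_n\times[0,1]$, $n\geq1$, with the measure on $Y_n$ scaled to have mass $2^{-n}$. Put $Y_{<k}=\bigcup_{1\leq n<k}Y_n$, which is empty for $k\leq 1$. For $k\geq2$, choose an ergodic measure preserving Borel automorphism $T_k$ of $Y_{<k}$, for instance a copy of an irrational rotation. Define a measure preserving action $\mathbf{b}$ of $G$ on $Y$ by
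\begin{equation}\label{eqb}
\mathbf{b}(g_k)=
\begin{cases}
T_k & \text{on } Y_{<k},\\
\mathbf{d}_n(g_k) & \text{on } Y_n,\text{ for } n\geq k.
\end{cases}
\end{equation}
Thus \emph{$G_n$ preserves $Y_n$ and acts there as in $\mathbf{d}_n$}. Also, \emph{$\mathbf{b}$ is ergodic}. Indeed, for all large $k$ a given non-null invariant set meets $Y_{<k}$ in a non-null $T_k$-invariant set, and so contains almost all of $Y_{<k}$.

\begin{claim}\label{cla}
For almost every $y\in Y$, the stabilizer $H_y$ of $y$ belongs to $\mathcal{M}_G$.
\end{claim}

\begin{proof}
By ergodicity, the orbit $I\cong G/H_y$ of almost every $y$ meets all the sets $\{v\}\times J\subseteq Y_n$, where $n\geq 1$, $v\in V_n$ and $J\subseteq[0,1]$ is a non-empty open interval with rational endpoints. Fix such a $y$. In particular, $H_y$ has infinite index.

The set $I\cap Y_n$ is a union of $G_n$-orbits. Each has the form $W\times\{t\}$, with $W$ a $G_n$-orbit in $V_n$, and by the choice of $y$ every $W$ occurs for a countably infinite set of $t$. Hence
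\[
I\cap Y_n\cong V_n\times\mathbb{N}\quad\text{as $G_n$-sets}.
\]
Composing the restriction map $2^I\to2^{I\cap Y_n}$ with the map from Lemma \ref{lem2}, we find that $\mathbf{d}_n\res G_n$ is a factor of $\mathbf{s}_I\res G_n$. The inclusion $\ell^2(I\cap Y_n)\subseteq\ell^2(I)$ and (\ref{eqk}) give $\kappa^{\mathbf{d}_n}\res G_n\leq\lambda_I\res G_n$. Since $n$ was arbitrary, Lemma \ref{lem1} shows that $H_y\in\mathcal{M}_G$.
\end{proof}

The map $y\mapsto H_y$ is Borel and satisfies $H_{\mathbf{b}(g)y}=gH_yg^{-1}$, so it sends $\nu$ to an IRS. By Claim \ref{cla} this IRS is concentrated on $\mathcal{M}_G$, which proves Theorem \ref{thm1}.

\subsection{Proofs of lemmas}\label{sub3}

\begin{proof}[Proof of Lemma \ref{lem1}]
Take $X=[0,1)$ with Lebesgue measure. Evaluation at the free generators is a homeomorphism of $A(G,X,\mu)$ onto $\mathrm{Aut}(X,\mu)^{\mathbb{N}}$. So by (F1), the actions in which finitely many generators act by dyadic permutations and the others act trivially form a countable dense set. Each of them is a copy of some $\mathbf{d}_V$: take $V$ to be the set of dyadic intervals of one sufficiently small length. List these actions as $\mathbf{d}_1,\mathbf{d}_2,\dots$, repeating each infinitely often and starting with the trivial action, for which $V$ can be a point. Then every $\mathbf{c}\in A(G,X,\mu)$ is the limit of a subsequence of $(\mathbf{d}_n)$.

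(i) Given $\mathbf{c}\in A(G,X,\mu)$, Borel sets $A_1,\dots,A_m$, a finite $F\subseteq G$ and $\epsilon>0$, choose $n$ such that $F\subseteq G_n$ and
\[
\bigl|\mu(\mathbf{c}(g)A_i\cap A_j)-\mu(\mathbf{d}_n(g)A_i\cap A_j)\bigr|<\epsilon\qquad(g\in F,\ i,j\leq m).
\]
The preimages of the $A_i$ under the factor map from $\mathbf{e}\res G_n$ to $\mathbf{d}_n\res G_n$ are the sets required for $\mathbf{c}\preceq\mathbf{e}$.

(ii) By (F2) we may assume that $\pi=\kappa^{\mathbf{c}}$ for some $\mathbf{c}\in A(G,X,\mu)$. Matrix coefficients of the Koopman representation depend continuously on the action. So given $\xi_1,\dots,\xi_m\in L^2(X,\mu)$, a finite $F\subseteq G$ and $\epsilon>0$, we can choose $n$ such that $F\subseteq G_n$ and
\[
\bigl|\langle\kappa^{\mathbf{c}}(g)\xi_i,\xi_j\rangle-\langle\kappa^{\mathbf{d}_n}(g)\xi_i,\xi_j\rangle\bigr|<\epsilon\qquad(g\in F,\ i,j\leq m).
\]
The images of the $\xi_i$ under the embedding of $\kappa^{\mathbf{d}_n}\res G_n$ into $\rho\res G_n$ are the vectors required for $\pi\preceq_Z\rho$.
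\end{proof}

\begin{proof}[Proof of Lemma \ref{lem2}]
Binary expansion identifies $\mathbf{s}_{V\times\mathbb{N}}$ with the shift on $[0,1]^V$ with Lebesgue measure. Almost every $x\in[0,1]^V$ attains its maximum at a unique point $v(x)\in V$. The map
\[
x\mapsto\bigl(v(x),(\max x)^{|V|}\bigr)\in V\times[0,1]
\]
is equivariant. For $t\in[0,1]$ the event $(\max x)^{|V|}\leq t$ has probability $t$, and by symmetry the possible values of $v(x)$ divide it into $|V|$ parts of equal measure. So the map is measure preserving.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{sec3}

With $\mathbf{b}$ given by (\ref{eqb}), consider $\mathbf{a}=\mathbf{b}\times\mathbf{s}_G$, acting on $X=Y\times2^G$ with the product measure $\mu$. As $\mathbf{b}$ is ergodic and $\mathbf{s}_G$ is free and mixing, $\mathbf{a}$ is free and ergodic.

The functions in $L^2(Y)$ which vanish off $Y_n$ and have integral zero on each $\{v\}\times[0,1]$, $v\in V_n$, form a $G_n$-invariant subspace of $L^2_0(Y)\subseteq L^2_0(X)$. This subspace is $\ell^2(V_n)\otimes L^2_0([0,1])$, with $G_n$ acting on the first factor. Thus $\kappa^{\mathbf{d}_n}\res G_n\leq\kappa_0^{\mathbf{a}}\res G_n$ by (\ref{eqk}), and $\kappa_0^{\mathbf{a}}$ is representation-maximal by Lemma \ref{lem1}(ii).

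It remains to find an action that is not weakly contained in $\mathbf{a}$. The functions $x\mapsto\prod_{h\in E}(-1)^{x(h)}$, for finite $E\subseteq G$, form an orthonormal basis of $L^2(2^G)$. Being torsion-free, $G_1=\langle g_0,g_1\rangle$ permutes the non-constant ones freely. Hence $\kappa^{\mathbf{s}_G}\res G_1$ is the sum of the trivial representation and copies of the regular one, and (F3) gives
\begin{equation}\label{eqkes}
\langle g_0f,f\rangle+\langle g_1f,f\rangle\geq-\sqrt3\,\|f\|^2\qquad\text{for all real } f\in L^2(2^G).
\end{equation}

Now let $B\subseteq X$ be Borel, and let $f$ equal $1$ on $B$ and $-1$ elsewhere. Since $|V_1|=1$, the group $G_1$ fixes every point of $Y_1$, a set of measure $\frac12$. Apply (\ref{eqkes}) to $f(y,\cdot)$ for $y\in Y_1$, and use the pointwise bound $(g_if)f\geq-1$ outside $Y_1\times 2^G$. Integrating, we obtain
\begin{equation}\label{eqgap}
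\sum_{i=0}^1\bigl(1-4\mu(B)+4\mu(\mathbf{a}(g_i)B\cap B)\bigr)=\sum_{i=0}^1\langle g_if,f\rangle\geq-\frac{\sqrt3}{2}-1>-2.
\end{equation}

Let $\mathbf{c}$ be the product of $\mathbf{s}_G$ with the action on $\{0,1\}$ in which every generator exchanges the two points. The set $2^G\times\{0\}$ has measure $\frac12$ and is disjoint from its images under $g_0$ and $g_1$. If we had $\mathbf{c}\preceq\mathbf{a}$, there would therefore be sets $B$ bringing the left side of (\ref{eqgap}) arbitrarily close to $-2$. So $\mathbf{c}\npreceq\mathbf{a}$, and Theorem \ref{thm2} is proved.

\begin{remark}
The action $\mathbf{c}$ is itself free and ergodic, and Lemma \ref{lem1}(ii) gives $\kappa_0^{\mathbf{c}}\preceq_Z\kappa_0^{\mathbf{a}}$. Thus $\mathbf{c}$ and $\mathbf{a}$ form an explicit counterexample to Problem \ref{prob}, even with $\preceq_Z$ in the hypothesis. This recovers the closing remark of \cite{BK}.
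\end{remark}

\end{document}
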